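\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]

\title{Lebesgue constants of Leja sequences:\\ the exponent $10/7$ on finite unions of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Lebesgue constants of Leja sequences on a finite union of intervals, in particular on $[-1,1]$, satisfy $\Lambda_n=O(n^{10/7})$. The best exponent known so far, due to Pouchol, is about $1.6304$. The value $10/7\approx1.4286$ also lies below $\log_2 3\approx1.5850$, the limit he identified for his method. Earlier proofs bound the fundamental polynomials one at a time. We bound their sum directly, using a weighted sum that decreases when the nodes are inserted in reverse order. For $\tau$-Leja sequences we obtain the exponent $10/7+10\ln(1/\tau)$, which improves the known one for every $\tau\in(0,1]$.
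\end{abstract}

\section{Introduction}

Throughout, $K\subset\R$ is a finite union of disjoint nondegenerate compact intervals. A Leja sequence~\cite{Leja} on $K$ is built greedily: each new point maximises the product of its distances to the previous ones. Computations on $[-1,1]$ indicate that the associated Lebesgue constants grow about linearly~\cite{Reichel,Pouchol}. We do not reach linear growth, but we remove about a third of the excess in the best known exponent.

\paragraph{Definitions.}
Let $0<\tau\le1$ and $\omega_k(z):=\prod_{i<k}(z-x_i)$. As in~\cite{AN}, a sequence $(x_k)_{k\ge0}$ in $K$ is called $\tau$-Leja if
\begin{equation}\label{leja}
\forall k\ge1,\qquad |\omega_k(x_k)|\ge\tau\|\omega_k\|_K,
\end{equation}
where $\|\cdot\|_K$ is the supremum norm. Leja sequences correspond to $\tau=1$. The fundamental polynomials and the Lebesgue constant are
\[
\ell_{k,n}(x):=\frac{\omega_n(x)}{(x-x_k)\,\omega_n'(x_k)},\qquad
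\Lambda_n:=\max_{x\in K}\sum_{k=0}^{n-1}|\ell_{k,n}(x)|.
\]
We set $t:=\ln(1/\tau)$ and $h(p):=-p\ln p-(1-p)\ln(1-p)$. Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $K$ and $\tau$.

\paragraph{State of the art.}
On the unit disk, where Leja sequences are explicit, the growth is at most linear~\cite{Ounaies}. Subexponential growth was proved for many planar sets by Taylor and Totik~\cite{TT}, and for all nonpolar compact sets by Totik~\cite{Totik}.

For finite unions of intervals, Andrievskii and Nazarov~\cite{AN} proved $\Lambda_n=O(n^{13/4})$. Their Key Lemma bounds a single $|\ell_{k,n}(x)|$ by a power of the inverse distance from $x_k$ to the later nodes. Pouchol~\cite{Pouchol} lowered this power to $\gamma^\star\approx0.6304$ and combined it with a local separation estimate. He obtained
\begin{equation}\label{old}
\Lambda_n=O\big(n^{\max(1+\gamma_\tau,\,2\gamma_\tau)}\big),\qquad \gamma_\tau\approx0.6304+8.14\,t,
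\end{equation}
with an extra logarithm when $\gamma_\tau=1$. To our knowledge, \eqref{old} is the best bound available. He also observed that the power in the Key Lemma cannot be less than $\log_2(3/2)$, so that this route cannot go below $n^{\log_23}$.

\subsection{Main results}

\paragraph{Upper bound.}
\begin{thrm}\label{main}
Let $K$ be a finite union of nondegenerate compact intervals and $0<\tau\le1$. Uniformly over $\tau$-Leja sequences on $K$,
\[
\Lambda_n=O\big(n^{10/7+10\ln(1/\tau)}\big).
\]
In particular, $\Lambda_n=O(n^{10/7})$ for Leja sequences.
\end{thrm}

This exponent is less than $1+\gamma_\tau$ for $t\le0.1$ and less than $2\gamma_\tau$ for $t\ge0.03$. It therefore improves~\eqref{old} for every $\tau$.

\paragraph{A Key Lemma for sums.}
Fix $n\ge1$ and a point $x\in K\setminus\{x_0,\dots,x_{n-1}\}$. List $x$ and the nodes backwards, and record the values of the fundamental polynomials:
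\[
y_0:=x,\quad I(y_0):=1,\qquad y_j:=x_{n-j},\quad I(y_j):=|\ell_{n-j,n}(x)|\quad(1\le j\le n).
\]
Let $Y_j:=\{y_0,\dots,y_{j-1}\}$. For $j\ge1$, the \emph{window} $W_j$ of $y_j$ is the connected component of $\R\setminus Y_j$ containing $y_j$, and $|W_j|\in(0,\infty]$ is its length. Any two windows are nested or disjoint.

\begin{lmm}\label{key}
Assume $t\le0.32$ and put $s:=\frac{10}7+\frac{11}7\cdot\frac t{0.32}$. Let $J=(a_0,b_0)$ be a bounded window. If the points $y_j$ lying in $[a_0,b_0]$ are at mutual distances at least $\Delta>0$, then
\[
\sum_{y_j\in J}I(y_j)\le2\big(I(a_0)+I(b_0)\big)\Big(\frac{|J|}{\Delta}\Big)^{s}.
\]
\end{lmm}

\paragraph{Strategy of proof.}
The example that limits the Key Lemma of~\cite{AN} is lacunary around a single node, and it cannot occur around most nodes at once. We exploit this as follows.
\begin{itemize}
\item[(i)] We weight each $I(y)$ by a function of the two gaps adjacent to $y$. When a point is inserted, its two neighbours lose weight, and this loss pays for the new term. This is an argument of Bellman function type (Lemma~\ref{bellman}).
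\item[(ii)] The payment is helped by the next point on either side, which contributes a favourable factor discarded in~\cite{AN,Pouchol}. With these two factors, the weight $(\alpha+\beta)^{10/7}$ works, where $\alpha,\beta$ are the two gaps (Lemma~\ref{weights}).
\item[(iii)] Nodes cluster near the endpoints of $K$. We therefore apply Lemma~\ref{key} only to windows that are short compared with their distance to the endpoints, and bound the other nodes individually (Lemma~\ref{pointwise}).
\end{itemize}
The comparison in Lemma~\ref{compare}, and its averaging over two points with barycentric weights, come from~\cite{AN}. The use of local separation comes from~\cite{Pouchol}. Step (iii) adapts the arguments of these two papers. A similar use of concavity, for greedy sequences with bounded kernels, appears in~\cite{Denktas}. The new ingredients are (i), (ii) and the localisation in (iii). The proof below is self-contained, apart from Bernstein's inequality.

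\section{Proof of the Key Lemma for sums}

\subsection{A decreasing weighted sum}

Put $\Omega_j(z):=\prod_{i<j}(z-y_i)$.

\begin{lmm}\label{compare}
For $1\le j\le n$ and $a\in Y_j$,
\begin{equation}\label{R}
I(y_j)\,|\Omega_{j+1}'(y_j)|\le e^t\,I(a)\,|\Omega_{j+1}'(a)|.
\end{equation}
\end{lmm}
\begin{proof}
Let $P(z):=(z-x)\omega_n(z)$. Then $I(y_i)=|\omega_n(x)|/|P'(y_i)|$ for $0\le i\le n$. With $k=n-j$ we have $P=\omega_k\Omega_{j+1}$, so
\[
I(y_i)\,|\Omega_{j+1}'(y_i)|=|\omega_n(x)|/|\omega_k(y_i)|\qquad(0\le i\le j).
\]
Since $y_j=x_k$, the claim follows from~\eqref{leja}, or from $\omega_0=1$ if $k=0$.
\end{proof}

From now on $q$ always denotes $1-p$. For $\alpha>0$ and $0<p<1$, let
\[
c(\alpha,p):=\ln(\alpha+p)-q\ln\alpha-p\ln(\alpha+1).
\]
This is the error at $p$ of linear interpolation of $\ln(\alpha+\cdot)$ on $[0,1]$. Hence
\begin{equation}\label{cbound}
0\le c(\alpha,p)\le\frac{pq}{2\alpha^2}.
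\end{equation}

A \emph{weight of degree $s$} is a symmetric function $m:(0,\infty)^2\to(0,\infty)$ that is increasing in each variable and homogeneous of degree $s$. We write $\delta(\alpha,p):=m(\alpha,1)-m(\alpha,p)$. The weight is \emph{$t$-admissible} if, for all $\alpha,\beta>0$ and $0<p<1$,
\begin{equation}\label{adm}
\delta(\alpha,p)^q\,\delta(\beta,q)^p\,e^{c(\alpha,p)+c(\beta,q)}\ge e^t\,m(p,q).
\end{equation}

\begin{lmm}\label{bellman}
If there is a $t$-admissible weight $m$ of degree $s$, then the inequality of Lemma~\ref{key} holds with this $s$.
\end{lmm}
\begin{proof}
Let $J=W_{j_0}$. For $j_0\le j\le n+1$ and $z\in Y_j\cap\bar J$, let $\alpha_j(z)$ and $\beta_j(z)$ be the distances from $z$ to its left and right neighbours in the set
\[
(Y_j\cap\bar J)\cup\{a_0-|J|,\;b_0+|J|\}.
\]
Put $\kappa(a_0)=\kappa(b_0)=2$ and $\kappa=1$ elsewhere, and define
\[
B_j:=\sum_{z\in Y_j\cap\bar J}\kappa(z)\,I(z)\,m\big(\alpha_j(z),\beta_j(z)\big).
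\]
Then
\[
B_{j_0}=2\big(I(a_0)+I(b_0)\big)|J|^s\,m(1,1),\qquad
B_{n+1}\ge\Delta^s\,m(1,1)\sum_{y_i\in J}I(y_i).
\]
So it suffices to prove $B_{j+1}\le B_j$. There is equality unless $y:=y_j$ lies in $J$, which we now assume.

Let $a<b$ be the neighbours of $y$ in $Y_j$. By homogeneity, and because~\eqref{R} is invariant under affine maps, we may take $a=0$, $y=p$, $b=1$. With $\alpha=\alpha_j(a)$ and $\beta=\beta_j(b)$,
\begin{equation}\label{drop}
B_j-B_{j+1}=\kappa(a)\delta(\alpha,p)I(a)+\kappa(b)\delta(\beta,q)I(b)-m(p,q)I(y).
\end{equation}
Let $g(z):=\prod_{\zeta\in Y_j\setminus\{a,b\}}|z-\zeta|$. Inequality~\eqref{R} reads
\[
I(a)\ge e^{-t}\,q\,\frac{g(p)}{g(0)}\,I(y),\qquad I(b)\ge e^{-t}\,p\,\frac{g(p)}{g(1)}\,I(y).
\]
By the weighted arithmetic-geometric mean inequality, the first two terms in~\eqref{drop} add up to at least
\[
e^{-t}I(y)\,\delta(\alpha,p)^q\,\delta(\beta,q)^p\,G,\qquad
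G:=\kappa(a)^q\kappa(b)^p\prod_{\zeta\in Y_j\setminus\{a,b\}}\frac{|p-\zeta|}{|\zeta|^q\,|1-\zeta|^p}.
\]
Each $\zeta$ lies outside $[0,1]$, so each factor of the product is at least $1$, by concavity of the logarithm. If $a\ne a_0$, then $\zeta=-\alpha$ occurs in the product and its factor is $e^{c(\alpha,p)}$. If $a=a_0$, then $\alpha\ge1$, and~\eqref{cbound} gives $\kappa(a)^q=2^q\ge e^{c(\alpha,p)}$. The same reasoning applies to the right of $b$. Thus $G\ge e^{c(\alpha,p)+c(\beta,q)}$, and~\eqref{adm} shows that~\eqref{drop} is nonnegative.
\end{proof}

\subsection{Choice of a weight}

The next lemma is proved in Appendix~\ref{appA}.

\begin{lmm}\label{weights}
\textup{(a)} The weight $m_0(\alpha,\beta):=(\alpha+\beta)^{10/7}$ is $0$-admissible.

\textup{(b)} The weight $m_1(\alpha,\beta):=\sqrt{\alpha\beta}\,(\alpha+\beta)^2$ is $0.32$-admissible.
\end{lmm}

\begin{proof}[Proof of Lemma~\ref{key}]
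Let $\theta:=t/0.32$ and $m:=m_0^{1-\theta}m_1^\theta$. This is a weight of degree $\frac{10}7+\frac{11}7\theta=s$. Let $\delta_0,\delta_1,\delta$ be the differences associated with $m_0,m_1,m$. H\"older's inequality
\[
(A+A')^{1-\theta}(B+B')^\theta\ge A^{1-\theta}B^\theta+A'^{\,1-\theta}B'^{\,\theta}
\]
gives $\delta\ge\delta_0^{1-\theta}\delta_1^\theta$. Raise~\eqref{adm} for $m_0$ and $m_1$ to the powers $1-\theta$ and $\theta$, and multiply. This shows that $m$ is $t$-admissible, and Lemma~\ref{bellman} applies.
\end{proof}

\section{Localisation near the endpoints}

In this section $\tau\in(0,1]$ is arbitrary. We may assume $\Lambda_n\ge2$. We choose $x$ where the Lebesgue function attains its maximum. Then $x$ is not a node, and $\Lambda_n=\sum_{j=1}^nI(y_j)$.

Let $d(z)$ be the distance from $z$ to the set of endpoints of the components of $K$. Let $\eta$ be the least distance between two components, with $\eta:=1$ if $K$ is an interval. For $z\in K$, put
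\[
N(z):=\sqrt{1+n^2d(z)},\qquad \rho(z):=N(z)/n^2.
\]
Note that $1\le N(z)\lesssim n$ and $d(z)/\rho(z)\le N(z)$. We first need the local separation of~\cite{Pouchol}, extended to include the point $x$.

\begin{lmm}\label{sep}
We have $|y_i-y_j|\gtrsim\rho(y_j)$ for $i\ne j$. For $N\ge1$, there are $O(N)$ indices $j$ with $N(y_j)\le N$.
\end{lmm}
\begin{proof}
Points in different components are at least $\eta$ apart. Parametrise one component by $z=\mu+r\cos\varphi$ with $0\le\varphi\le\pi$. By Bernstein's inequality, a polynomial $Q$ of degree at most $n$ is $n\|Q\|_K$-Lipschitz as a function of $\varphi$.

For two nodes $x_i,x_k$ in this component with $i<k$, take $Q=\omega_k$. Their angles then differ by at least $\tau/n$. For $x$ and a node, take $Q=\sum_k\operatorname{sgn}(\ell_{k,n}(x))\,\ell_{k,n}$. Here $Q(x)=\|Q\|_K=\Lambda_n\ge2$, while $|Q|\le1$ at the nodes, so the angles differ by at least $1/(2n)$. Both claims now follow from $\sqrt{d(z)}\asymp\min(\varphi,\pi-\varphi)$ and
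\[
|\cos\varphi-\cos\varphi'|\gtrsim|\varphi-\varphi'|\big(\min(\varphi,\pi-\varphi)+|\varphi-\varphi'|\big).\qedhere
\]
\end{proof}

The next lemma is a variant of the Key Lemma of~\cite{AN} in which the diameter of $K$ is replaced by $d(y_j)$. We use their strategy with the entropy bookkeeping of~\cite{Pouchol}. As suggested in a remark of~\cite{Pouchol}, we count changes of reference point on average.

\begin{lmm}\label{pointwise}
For $1\le j\le n$,
\[
I(y_j)\lesssim\Big(1+\frac{d(y_j)}{|W_j|}\Big)^2\rho(y_j)^{-5t}.
\]
\end{lmm}
\begin{proof}
Write $z=y_j$ and $d=d(z)$. For $1\le r\le j$ and $a\in Y_r$, put
\[
\psi_r(a):=\ln\frac{I(a)\,|\Omega_r'(a)|}{|\Omega_r(z)|}.
\]
For $r<j$ and $a\in Y_r$, the definition and~\eqref{R} give
\begin{equation}\label{psi}
\psi_{r+1}(a)=\psi_r(a)+\ln\frac{|a-y_r|}{|z-y_r|},\qquad \psi_{r+1}(y_r)\le t+\psi_{r+1}(a).
\end{equation}
Inequality~\eqref{R} also gives $\ln I(z)\le t+\psi_j(a)+\ln|z-a|$ for all $a\in Y_j$.

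\smallskip
\textit{Reference points.}
At each time $r$ we keep two reference points $z-u$ and $z+v$ in $Y_r$, with masses $v/H$ and $u/H$, where $H:=u+v$. One of them may be missing. Its distance is then $\infty$, the other one has mass $1$, and terms of mass $0$ are omitted. At time $1$ the only reference point is $y_0$. At all times $H\ge|W_j|$.

Let $E_r$ be the mean of $\psi_r(a)+\ln|z-a|$ with respect to these masses. Then
\[
E_1=0,\qquad \ln I(z)\le t+E_j.
\]
We describe the step from $r$ to $r+1$ when $y_r=z+v'$ with $v'>0$. The other case is symmetric. If the reference points are kept, then by~\eqref{psi} the mean changes by
\[
A:=\frac vH\ln\frac{u+v'}{v'}+\frac uH\ln\frac{|v-v'|}{v'}.
\]
If $w:=v/v'\le5/4$, we do keep them. In this case $A\le\frac uH(w+\ln|w-1|)\le0$.

Otherwise we \emph{update}: $y_r$ replaces the right reference point. It receives the mass $\xi:=u/H'$, where $H':=u+v'$, and $\xi:=1$ if $u=\infty$. The mass of the left point does not increase, so $\xi$ is taken from the old reference points. By~\eqref{psi}, this transfer raises the mean of $\psi_{r+1}$ by at most $t\xi$. For finite $u,v$, the mean of $\ln|z-a|$ is $\ln(uv/H)+h(u/H)$. Adding its change to $A$, we find
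\[
E_{r+1}-E_r\le t\xi+F,\qquad F:=h(\xi)-\frac uH\ln\frac{vH'}{u(v-v')}.
\]
If $v=\infty$ the same computation gives $F=h(\xi)$, and if $u=\infty$ it gives $F=\ln(1-v'/v)<0$. In all cases $F\le h(\xi)\le\ln2$. When $H<\infty$, put $p:=H'/H$. Then
\begin{equation}\label{F}
F=h(\xi)-p\,\xi\ln\frac{1+p(1-\xi)/q}{\xi}\le2\ln\frac1p=2\ln\frac H{H'},
\end{equation}
where the inequality is proved in Appendix~\ref{appB}.

\smallskip
\textit{The sum of the $\xi$.}
At an update,
\[
\frac{1/u+1/v}{1/u+1/v'}=1-\xi\Big(1-\frac{v'}v\Big)\le e^{-\xi/5}.
\]
The quantity $1/u+1/v$ is initially at least $1/\operatorname{diam}K$, and it remains $O(1/\rho(z))$ by Lemma~\ref{sep}. Hence $\sum\xi\le5\ln(1/\rho(z))+O(1)$.

\smallskip
\textit{The sum of the $F$.}
Updates with $H'=\infty$ have $F\le0$, and at most one update has $H'<H=\infty$. Consider those with $H<\infty$, so that $H\le\operatorname{diam}K$. By~\eqref{F} and telescoping, the updates with $H'\ge\eta$ contribute $O(1)$, and those with $H\le2d$ contribute at most $2\ln^+(2d/|W_j|)$. Since $H$ decreases, all but at most two of the others satisfy $2d<H'<\eta$.

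Let $(u,v)$ now denote the distances just after one of these last updates. By symmetry, assume that $z-d$ is an endpoint of the component containing $z$. A point of $K$ to the left of $z$ is at distance at most $d$ or at least $\eta$ from $z$. So $u\le d<v$, and
\[
F\le h\Big(\frac u{u+v}\Big)\le2\sqrt{u/v}.
\]
Each change of $u$ or $v$ multiplies it by at most $4/5$, and no pair $(u,v)$ is produced twice. These updates therefore contribute at most $2\big(\sum_{i\ge0}(4/5)^{i/2}\big)^2=O(1)$.

Altogether, $\ln I(z)\le2\ln^+(2d/|W_j|)+5t\ln(1/\rho(z))+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sums over $N$ below run over the powers of $2$ with $1\le N\lesssim n$. We say that $y_j$ has \emph{level} $N$ if $N\le N(y_j)<2N$. By Lemma~\ref{sep}, there are $O(N)$ points of level $N$. Each of them has $\rho(y_j)\asymp N/n^2$.

\smallskip
\textit{The case $t>0.32$.}
Since $|W_j|\gtrsim\rho(y_j)$, Lemma~\ref{pointwise} gives
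\[
\Lambda_n\lesssim\sum_NN^3(n^2/N)^{5t}\lesssim\big(n^{3+5t}+n^{10t}\big)\ln(2n).
\]
Both exponents are strictly less than $10/7+10t$, because $5t>1.6>11/7$.

\smallskip
\textit{The case $t\le0.32$.}
Call $y_j$ \emph{fine} if $j\ge1$ and $|W_j|\le d(y_j)/2$, and \emph{coarse} otherwise. Every coarse point $y$ satisfies
\begin{equation}\label{coarse}
I(y)\lesssim\rho(y)^{-5t}.
\end{equation}
This follows from Lemma~\ref{pointwise}, and it is trivial for $y_0$. The coarse points thus contribute at most a constant times
\[
\sum_NN(n^2/N)^{5t}\lesssim\big(n^{1+5t}+n^{10t}\big)\ln(2n)\lesssim n^{10/7+10t}.
\]

Among the windows of fine points, let $\mathcal J$ be the family of those that are maximal for inclusion. Its members are disjoint and cover the fine points. Their endpoints are coarse. Indeed, a fine endpoint of $J\in\mathcal J$ would lie in another member of $\mathcal J$, and this open interval would meet $J$.

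Let $J=W_j\in\mathcal J$ with $y_j$ of level $N$. On $\bar J$ we have $d(y_j)/2\le d\le3d(y_j)/2$, so $\rho\asymp N/n^2$ there. Lemma~\ref{key}, Lemma~\ref{sep} and~\eqref{coarse} give
\[
\sum_{y_i\in J}I(y_i)\lesssim(n^2/N)^{5t+s}\,|J|^s.
\]
The members of $\mathcal J$ of level $N$ are disjoint subsets of $\{d\le6N^2/n^2\}$. As $s\ge1$, the sum of their $|J|^s$ is $O\big((N/n)^{2s}\big)$. Finally, $s-5t>1$ and $s\le10/7+5t$. The fine points therefore contribute at most a constant times
\[
\sum_Nn^{10t}N^{s-5t}\lesssim n^{s+5t}\le n^{10/7+10t}.\qedhere
\]
\end{proof}

\paragraph{Limitations and perspectives.}
Whether $\Lambda_n=O(n)$ for Leja sequences on $[-1,1]$ remains open. A better choice of $m$ in Lemma~\ref{bellman} would gain little. To see this, take $p=\frac12$ in~\eqref{adm} with $t=0$, first with $\alpha=\beta=1$ and then with $\alpha=\beta=\frac12$. This gives
\[
m(1,1)-m(1,\tfrac12)\ge\tfrac89\,m(\tfrac12,\tfrac12),\qquad
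m(1,\tfrac12)-m(\tfrac12,\tfrac12)\ge\tfrac34\,m(\tfrac12,\tfrac12).
\]
Adding the two inequalities shows that $s\ge\log_2(95/36)\approx1.3999$. On the other hand, we used only two factors of the product in $G$, and~\eqref{R} only for the two nearest neighbours. Weights depending on more gaps may give smaller exponents. We have not optimised the coefficient of $\ln(1/\tau)$. As in~\cite{AN,Pouchol}, the argument is specific to the real line.

\appendix

\section{Proof of Lemma~\ref{weights}}\label{appA}

\subsection{The weight $m_0$}

Here $s=10/7$, $m_0(p,q)=1$, and
\[
\delta(\alpha,p)=(\alpha+1)^s-(\alpha+p)^s=q\int_0^1s\,(\alpha+p+qu)^{3/7}\,du.
\]
Define
\[
f(\alpha,p):=q\ln\frac{\delta(\alpha,p)}q+c(\alpha,p),\qquad
w(p):=\inf_{\alpha>0}f(\alpha,p),\qquad V(p):=w(p)+w(1-p).
\]
The logarithm of the left side of~\eqref{adm} is $f(\alpha,p)+f(\beta,q)-h(p)$. By symmetry, it suffices to prove $V\ge h$ on $(0,\frac12]$. We use three properties.
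\begin{itemize}
\item \emph{$w\ge0$.} Indeed, $\delta\ge1-p^s\ge q$ and $c\ge0$.
\item \emph{$w$ and $V$ are concave.} For fixed $\alpha$, the integral formula shows that $L:=\ln(\delta/q)$ is increasing and concave in $p$. Hence $(qL)''=qL''-2L'\le0$. The function $c$ is also concave in $p$. So $w$ is an infimum of concave functions.
\item \emph{$f$ is convex in $\ln\alpha$.} The integrand is log-convex in $\ln\alpha$, hence so is the integral. Moreover, $(\alpha\partial_\alpha)^2c=\alpha p(\alpha+p)^{-2}-\alpha p(\alpha+1)^{-2}\ge0$.
\end{itemize}

\textit{Small $p$.}
Let $p\le1/50$. The function $\delta$ is increasing and concave in $\alpha$, with $\delta(0,p)\ge q$ and $\delta(1,p)\ge2^s-1.02^s>1.64$. So $\delta\ge q\,(1+0.64\min(\alpha,1))$. It follows that
\[
\delta\cdot(1+p/\alpha)\ge q\,(1+0.8\sqrt p)^2,
\]
by Cauchy--Schwarz if $\alpha\le1$ and directly if $\alpha>1$. Also,
\[
c=q\ln(1+p/\alpha)+p\ln\frac{\alpha+p}{\alpha+1}\ge q\ln(1+p/\alpha)+p\ln p.
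\]
Using $q\ln q\ge-p$ and $\ln(1+u)\ge u/(1+u)$, we obtain
\[
f-h(p)\ge q\ln q+2q\ln(1+0.8\sqrt p)-2p\ln\frac1p
\ge\sqrt p\,\Big(1.4-\sqrt p\,\Big(1+2\ln\frac1p\Big)\Big).
\]
The function $\sqrt p\,(1+2\ln\frac1p)$ increases on $(0,\frac1{50}]$ and is less than $1.25$ at $\frac1{50}$. Thus $V\ge w\ge h$ on this interval.

\smallskip
\textit{Four values of $p$.}
Suppose a convex function takes the values $f_-,f_0,f_+$ at three equally spaced points, with $f_0\le f_\pm$. Then it is everywhere at least $2f_0-\max(f_-,f_+)$. We apply this in the variable $\ln\alpha$. The values of $f$ below are accurate to within $10^{-4}$.
\[
\begin{array}{c|c|ccc|c}
p&\alpha&f(\alpha,p)&f(1.1\alpha,p)&f(1.21\alpha,p)&\text{lower bound for }w(p)\\ \hline
1/10&0.30&0.3883&0.3868&0.3875&0.384\\
1/3&0.58&0.4188&0.4180&0.4191&0.416\\
1/2&0.70&0.3527&0.3517&0.3523&0.350\\
2/3&0.83&0.2539&0.2535&0.2541&0.252
\end{array}
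\]
Since $w$ is concave and nonnegative, $w(\frac9{10})\ge\frac3{10}w(\frac23)\ge0.075$. Therefore
\[
V(\tfrac1{10})\ge0.459,\qquad V(\tfrac13)\ge0.668,\qquad V(\tfrac12)\ge0.700.
\]

\textit{The remaining $p$.}
For every real $\mu$, the line $T_\mu(p):=\mu p+\ln(1+e^{-\mu})$ is tangent to $h$ and lies above it. As $V$ is concave, it suffices to check $V\ge T_\mu$ at the ends of three intervals.
\begin{itemize}
\item On $[\frac1{50},\frac1{10}]$, take $\mu=\ln49$. Then $T_\mu(\frac1{50})=h(\frac1{50})\le V(\frac1{50})$ and $T_\mu(\frac1{10})<0.410$.
\item On $[\frac1{10},\frac13]$, take $\mu=1$. Then $T_\mu(\frac1{10})<0.414$ and $T_\mu(\frac13)<0.647$.
\item On $[\frac13,\frac12]$, take $\mu=\frac15$. Then $T_\mu(\frac13)<0.665$ and $T_\mu(\frac12)<0.699$.
\end{itemize}
This proves (a).

\subsection{The weight $m_1$}

Now $m_1(p,q)=\sqrt{pq}$, and
\[
\delta(\alpha,p)=\sqrt\alpha\,\big((\alpha+1)^2-\sqrt p\,(\alpha+p)^2\big)
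\ge\sqrt\alpha\,(1-p^{5/2})\ge\sqrt\alpha\;q\,(1+p+p^2/2).
\]
Write $\alpha+p=(1-p^2)\alpha+p^2(\alpha+1)+pq$. The arithmetic-geometric mean inequality with exponents $q/2,\,p,\,q/2$ gives
\[
\alpha+p\ge\big(4p(1+p)\big)^{q/2}\,p^p\,\alpha^{q/2}(\alpha+1)^p.
\]
Consequently,
\[
\delta(\alpha,p)^q\,e^{c(\alpha,p)}\ge e^{-h(p)}\,(1+p+p^2/2)^q\,\big(4p(1+p)\big)^{q/2}.
\]
Multiply this by the corresponding bound for $(\beta,q)$ and divide by $\sqrt{pq}$. The logarithm of the result is at least
\[
\ln2-\tfrac32h(p)+q\ln\big(1+p+\tfrac{p^2}2\big)+p\ln\big(1+q+\tfrac{q^2}2\big)+\tfrac12\big(q\ln(1+p)+p\ln(1+q)\big).
\]
On $[0,1]$ we have $\ln(1+p+p^2/2)\ge p-p^2/10$, because the difference vanishes at $0$ and has derivative $p(1-p)(2-p)/(10+10p+5p^2)$. So the third and fourth terms add up to at least $1.9\,pq$. Since $\ln(1+p)\ge2p/(2+p)$, the last term is at least $pq\big(\frac1{2+p}+\frac1{2+q}\big)\ge0.8\,pq$.

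The total is thus at least $\ln2-\frac32h(p)+2.7\,pq$. This function is symmetric about $\frac12$, and it is convex because $\frac3{2pq}\ge6>5.4$. Its minimum is therefore $0.675-\frac12\ln2>0.32$. This proves (b). \qed

\section{Proof of inequality~\eqref{F}}\label{appB}

This is a weak form of the inequality that defines $\gamma^\star$ in~\cite{Pouchol}. We give a direct proof. If $p\le2^{-1/2}$, then $F\le\ln2\le2\ln(1/p)$. Assume $p>2^{-1/2}$, and put $\zeta:=1-\xi$ and $w:=p\zeta/q$. Using $-\xi\ln\xi\le1/e$ and $-\zeta\ln\zeta\le\xi\sqrt\zeta$, we get
\[
F=-q\xi\ln\xi-\zeta\ln\zeta-p\xi\ln(1+w)\le\frac qe+\xi\big(\sqrt\zeta-p\ln(1+w)\big).
\]
If $w\ge4$, the bracket is negative, because $p\ln5>1$. If $w<4$, then $\ln(1+w)\ge0.4\,w$ by concavity, so the bracket is at most $\sqrt\zeta-\zeta/(5q)\le5q/4$. In both cases $F\le2q\le2\ln(1/p)$. \qed

\end{document}
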